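\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\calF}{\mathcal F}
\newcommand{\calW}{\mathcal W}
\newcommand{\calJ}{\mathcal J}
\newcommand{\Gj}{\Gamma\setminus j_0}
\newcommand{\Gjp}{\Gamma^+_{j_0}}
\newcommand{\oB}{\overline{B}}

\title{A short proof of the surgery exact sequence for lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of N\'emethi's surgery exact sequence for the lattice cohomology of non-degenerate plumbing graphs, over $\Z$ and with the original operators. We index the cochains by quadratic functions on the lattice. In these terms the first operator is an isomorphism followed by $1+X$, where $X$ is a shift, and the second is evaluation at $X=-1$. After a change of signs the argument also covers degenerate graphs.
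\end{abstract}

\maketitle

\section{Introduction}

In \cite{NLC} N\'emethi attached $\Z[U]$--modules $\{\bH^q(\Gamma)\}_{q\geq0}$, the lattice cohomology, to the resolution graph $\Gamma$ of a normal surface singularity. In \cite{N} he extended the definition to all plumbing graphs with non-degenerate intersection form. These modules are a combinatorial counterpart of the Heegaard Floer homology of the plumbed 3--manifold. As in that theory, inductive arguments rely on a surgery exact sequence.

Fix a vertex $j_0$ of $\Gamma$. Write $\Gj$ for the graph with this vertex removed, and $\Gjp$ for the graph in which its decoration is raised by one. The main theorem of \cite{N} is the following.

\vspace{2mm}

\noindent{\bf Theorem A} (N\'emethi). {\it If $\Gjp$, $\Gamma$ and $\Gj$ are non-degenerate, there is an exact sequence of $\Z[U]$--modules}
$$\cdots\longrightarrow\bH^q(\Gjp)\stackrel{\mathbb A^q}{\longrightarrow}\bH^q(\Gamma)\stackrel{\overline{\mathbb B}^q}{\longrightarrow}\bH^q(\Gj)\stackrel{\mathbb C^q}{\longrightarrow}\bH^{q+1}(\Gjp)\longrightarrow\cdots$$

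\vspace{2mm}

The operators $\mathbb A^0$ and $\overline{\mathbb B}^0$ go back to Ozsv\'ath and Szab\'o \cite{OSz}. Greene \cite{G} proved the theorem over $\Z_2$, and Ozsv\'ath, Stipsicz and Szab\'o gave a version for completed lattice homology, also over $\Z_2$ \cite[Appendix]{OSS}. All these proofs construct a short exact sequence of complexes. The difficulty lies in the operator $A$, an infinite matrix of powers of $U$ whose exponents involve differences of maxima over cubes. In \cite{G,N} one finds by a case analysis which exponents vanish. One then proves separately that $A$ is injective, that $\oB A=0$, and that $\ker\oB\subset{\rm im}\,A$, the last by induction on the power of $U$. The construction of $A$ in \cite{N} also passes through a fourth, blown-up graph.

We avoid these steps by indexing the cochains by quadratic functions $f$ on the lattice. If $z$ is the coordinate belonging to $j_0$, then $A$ is the sum over $n\in\Z$ of the substitutions
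$$f\longmapsto f+\tfrac12(z-n)(z-n-1).$$
It commutes with the differential because translations permute the added functions. Pairing $n$ with $-1-n$ gives
$$A=(1+X)\circ(\mbox{isomorphism}),$$
where $X$ is the substitution $f\mapsto f+z$. This identity gives exactness at all three places at once: what remains is the fact that $\Z[x^{\pm1}]/(1+x)=\Z$. No maximum over a cube has to be computed.

Two ingredients have precedents. Our basis is a reparametrization of the one in N\'emethi's description of $\bH^*$ by sublevel sets \cite[3.1.12]{NLC}. The factor $1+X$ is the first factor in Jacobi's triple product for a theta series. Splitting off such factors so as to leave a unit is also used in Zemke's derivation of the Heegaard Floer triangle from the surgery formula (\cite[Proposition 18.8]{Z1}, \cite[\S12]{Z2}), which is the earlier argument closest to ours. It is carried out over $\Z_2$, for type-$D$ modules over a completed algebra. Our contribution is the above form of $A$, in which a single factorization applies directly to the whole lattice complex, over $\Z$ and without completions.

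Sections 2--4 prove Theorem A from the definitions. Section 5 contains two complements. We remove the non-degeneracy assumption, and we deduce the vanishing property of $\mathbb C^0$ for negative definite graphs which is stated without proof as Theorem B in \cite{N}.

\section{Notations and preliminaries}

\subsection{Notations}
Let $\Gamma$ be a plumbing graph with ordered vertex set $\calJ$, decorations $e_j$, and all genera zero. It need not be connected or definite. Its lattice $L$ has basis $\{E_j\}_{j\in\calJ}$ and carries the intersection form $(\,,\,)$, with $(E_j,E_j)=e_j$. Until Section 5 all graphs are non-degenerate. For $I\subset\calJ$ put $E_I=\sum_{j\in I}E_j$.

Let $Char\subset L\otimes\mathbb Q$ be the set of those $k$ for which $(k,E_j)\in e_j+2\Z$ for all $j$. For $k\in Char$ and $l\in L$ set
$$w(k)=-\frac{k^2+|\calJ|}{8},\qquad \chi_k(l)=w(k+2l)-w(k)=-\frac{(k+l,l)}{2}\in\Z.$$
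Finally, $\mathcal T_0^+=\Z[U,U^{-1}]/U\Z[U]$.

\subsection{The lattice cohomology \cite{NLC,N}}
A $q$--cube is a pair $(k,I)$ with $k\in Char$, $I\subset\calJ$ and $|I|=q$. Its weight is $w(k,I)=\max_{I'\subset I}w(k+2E_{I'})$. Let $\calF^q(\Gamma)$ be the $\Z[U]$--module of finitely supported functions from the $q$--cubes to $\mathcal T_0^+$. With $\sigma(I,j)=(-1)^{1+\#\{i\in I\,:\,i<j\}}$, the differential is
\begin{equation}\label{eq:def}
\begin{split}
(\delta\phi)(k,I)=\sum_{j\in I}\sigma(I,j)\Big(&U^{w(k,I)-w(k,I\setminus j)}\,\phi(k,I\setminus j)\\
&-U^{w(k,I)-w(k+2E_j,I\setminus j)}\,\phi(k+2E_j,I\setminus j)\Big).
\end{split}
\end{equation}
The cohomology of $(\calF^*(\Gamma),\delta)$ is $\bH^*(\Gamma)$.

\subsection{Reinterpretation of the complex}\label{ss:re}
Set
$$\calW(\Gamma)=\{\,f:L\to\Z\ :\ f(l)+\tfrac12(l,l)\ \mbox{is an affine function of $l$}\,\}.$$
These are exactly the functions $\chi_k+c$ with $k\in Char$ and $c\in\Z$. Such a function is determined by its values at $0$ and at the $E_j$, and these values can be arbitrary integers. The translations $(\tau_jf)(l)=f(l-E_j)$ preserve $\calW(\Gamma)$.

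Each $f\in\calW(\Gamma)$ can be written uniquely as $f(l)=w(k+2l)-r$, with $k\in Char$ and $r\in w(k)+\Z$. For $I\subset\calJ$ put
$$f_I=\max_{I'\subset I}f(E_{I'})=w(k,I)-r,$$
and let $[f,I]$ be the cochain with value $U^{f_I}$ on $(k,I)$ and zero on the other cubes.

\begin{lemma}\label{l:basis}
(a) If $f_I>0$ then $[f,I]=0$. The elements $[f,I]$ with $f_I\leq0$ form a $\Z$--basis of $\calF^*(\Gamma)$.

(b) For all $f$ and $I$ one has $U[f,I]=[f+1,I]$ and
\begin{equation}\label{eq:delta}
\delta[f,I]=\sum_{j\notin I}\sigma(I,j)\big([f,I\cup j]-[\tau_jf,I\cup j]\big).
\end{equation}
\end{lemma}

\begin{proof}
In $\mathcal T_0^+$ the powers $U^m$ with $m>0$ vanish and the others form a basis. For a fixed cube, $f_I$ takes each integer value once as $r$ varies. This gives (a), and the formula for $U$ is clear.

By (\ref{eq:def}), $\delta[f,I]$ is supported on the cubes $\square=(k,I\cup j)$ and $\square=(k-2E_j,I\cup j)$ with $j\notin I$. Its value there is $\pm\sigma(I,j)U^{w(\square)-r}$, with the plus sign in the first case and the minus sign in the second. Since $(\tau_jf)(l)=w(k-2E_j+2l)-r$, this is (\ref{eq:delta}).
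\end{proof}

\section{Comparing the three graphs}

\subsection{Notations}
Let $z:L\to\Z$ be the coefficient of $E_{j_0}$. The lattice of $\Gj$ is $L_0=\ker z$. The lattice of $\Gjp$ is $L$, with quadratic form $(l,l)+z(l)^2$.

We will define operators by formulas on all the symbols $[f,I]$. By Lemma \ref{l:basis}(a), we only have to check that the symbols with $f_I>0$ are sent to zero.

\subsection{The $A$--operator}\label{ss:A}
For $n\in\Z$ consider the function
$$g_n=\tfrac12(z-n)(z-n-1):\ L\to\Z_{\geq0}.$$
Its quadratic part is $z^2/2$, so $f\mapsto f+g_n$ is a bijection $\calW(\Gjp)\to\calW(\Gamma)$. Since $g_n\geq0$, we can define maps $\calF^*(\Gjp)\to\calF^*(\Gamma)$ by
$$G_n[f,I]=[f+g_n,I],\qquad A=\sum_{n\in\Z}G_n.$$
The sum is finite on each $[f,I]$, because $f(0)+g_n(0)>0$ for $|n|\gg0$.

We have $\tau_jg_n=g_n$ for $j\neq j_0$, and $\tau_{j_0}g_n=g_{n+1}$. Thus every $\tau_j$ permutes the $g_n$, and Lemma \ref{l:basis}(b) shows that $A$ commutes with $\delta$ and $U$.

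\subsection{The $\oB$--operator}\label{ss:B}
This operator is restriction to $L_0$, with a sign $\varepsilon:\calW(\Gamma)\to\{\pm1\}$ satisfying
\begin{equation}\label{eq:sign}
\varepsilon(f+1)=\varepsilon(f),\qquad \varepsilon(\tau_jf)=\varepsilon(f)\ \ (j\neq j_0),\qquad \varepsilon(f+z)=-\varepsilon(f).
\end{equation}
To construct $\varepsilon$, fix a representative of each class in $Char(\Gj)/2L_0$, as in \cite{N}. If $f|_{L_0}=\chi_{k_0}+c$, let $p\in L_0$ be the unique element for which $k_0+2p$ is one of the representatives, and set
$$\varepsilon(f)=(-1)^{e_{j_0}+f(p+E_{j_0})-f(p)}.$$
Adding $1$ or $z$ to $f$ does not move $p$, while $\tau_j$ ($j\neq j_0$) moves it to $p+E_j$. This gives (\ref{eq:sign}). Define $\oB:\calF^*(\Gamma)\to\calF^*(\Gj)$ by
$$\oB[f,I]=\begin{cases}\varepsilon(f)\,[f|_{L_0},I]&\mbox{if $j_0\notin I$},\\ 0&\mbox{if $j_0\in I$}.\end{cases}$$
This is well defined, since $f_I$ depends only on $f|_{L_0}$ when $j_0\notin I$. The map $\oB$ kills the term $j=j_0$ of (\ref{eq:delta}), and restriction commutes with the other $\tau_j$. Hence, by the first two identities of (\ref{eq:sign}), $\oB$ commutes with $\delta$ and $U$.

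\section{The surgery exact sequence}

\subsection{The short exact sequence}
Theorem A is the long exact cohomology sequence associated with the following.

\begin{theorem}\label{t:ses}
The sequence of complexes of $\Z[U]$--modules
$$0\longrightarrow\calF^*(\Gjp)\stackrel{A}{\longrightarrow}\calF^*(\Gamma)\stackrel{\oB}{\longrightarrow}\calF^*(\Gj)\longrightarrow0$$
is exact.
\end{theorem}

Exactness concerns only the underlying groups, so $\delta$ plays no further role. As $z(E_{I'})\geq0$ for all $I'$, we can define an endomorphism of the group $\calF^*(\Gamma)$ by
$$X[f,I]=[f+z,I].$$
The proof has two steps. In both we use that if an endomorphism $N$ is locally nilpotent (each element is killed by some power of $N$), then $1+N$ has the inverse $\sum_{i\geq0}(-N)^i$.

\subsection{Exactness with $1+X$ in place of $A$}\label{ss:X}
We show that
\begin{equation}\label{eq:X}
0\longrightarrow\calF^*(\Gamma)\stackrel{1+X}{\longrightarrow}\calF^*(\Gamma)\stackrel{\oB}{\longrightarrow}\calF^*(\Gj)\longrightarrow0
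\end{equation}
is exact. This sequence is a direct sum over the subsets $I\subset\calJ$.

If $j_0\in I$, the third term is zero. The map $X$ raises $f(E_{j_0})$ by one, and $[f,I]=0$ once $f(E_{j_0})>0$. So $X$ is locally nilpotent on this summand, and $1+X$ is bijective.

If $j_0\notin I$, the summand splits further according to $h=f|_{L_0}$, with one piece for each basis element $[h,I]$ of $\calF^*(\Gj)$. By \ref{ss:re}, $h$ has an extension $f\in\calW(\Gamma)$, and its extensions are exactly the functions $f+iz$, $i\in\Z$. Each $[f+iz,I]$ is a basis element; denote it by $x^i$. The piece becomes
$$0\longrightarrow\Z[x^{\pm1}]\stackrel{1+x}{\longrightarrow}\Z[x^{\pm1}]\longrightarrow\Z\longrightarrow0,$$
where by (\ref{eq:sign}) the map to $\Z$ is $\varepsilon(f)$ times evaluation at $x=-1$. This is exact.

\subsection{The factorization of $A$}\label{ss:fact}
Since $g_{-1-n}=g_n+(2n+1)z$, we have
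$$A=\sum_{n\geq0}(1+X^{2n+1})\,G_n=(1+X)(G_0+R),$$
where
$$R=\sum_{n\geq1}(1-X+X^2-\cdots+X^{2n})\,G_n.$$
The function $g_0=z(z-1)/2$ vanishes at every $E_{I'}$. Hence $G_0$ maps basis to basis bijectively, and it preserves the value $f(0)$. The map $X$ also preserves $f(0)$, while $G_n$ raises it by $n(n+1)/2$. So every term of $G_0^{-1}R$ raises $f(0)$ by at least one. Since $[f,I]=0$ once $f(0)>0$, the map $G_0^{-1}R$ is locally nilpotent.

Therefore $G_0+R=G_0(1+G_0^{-1}R)$ is an isomorphism, and the exactness of (\ref{eq:X}) proves Theorem \ref{t:ses} and Theorem A. \qed

\begin{remark}
The operators are those of \cite{N}. The proof does not need this, but it is quick to check. For $k\in Char(\Gamma)$ and $a=2n+1$, let $k_a\in Char(\Gjp)$ correspond to the linear form $(k,\cdot)-az$, and let $\chi^+_{k_a}$ be its $\chi$--function for $\Gjp$. The operator of \cite[5.1--5.2]{N} is the dual of
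$$(k,I)\longmapsto\sum_{a\ {\rm odd}}U^{(a^2-1)/8+(\chi_k)_I-(\chi^+_{k_a})_I}\,(k_a,I).$$
As $\chi^+_{k_a}+g_n=\chi_k+(a^2-1)/8$, this dual sends $[f,I]$ to $\sum_n[f+g_n,I]$. Similarly, for $f=\chi_k+c$ the exponent in $\varepsilon(f)$ equals $\frac12\big(e_{j_0}-(k+2p,E_{j_0})\big)$, which is the exponent of $-1$ in \cite[4.3]{N}.
\end{remark}

\section{The exact sequence for degenerate and for negative definite graphs}

\subsection{Degenerate graphs}
The description of the complex in Lemma \ref{l:basis} makes sense for any intersection form, and we take it as the definition in the degenerate case. Over $\Z_2$, degenerate graphs are already allowed in \cite{G,OSS}. Over $\Z$ only the signs need attention.

\begin{corollary}
With a suitable choice of signs in $A$ and $\oB$, Theorem \ref{t:ses} and Theorem A hold for every $\Gamma$ and $j_0$.
\end{corollary}

\begin{proof}
Regard characteristic elements as linear forms. After Lemma \ref{l:basis}, non-degeneracy was used only for the uniqueness of $p$ in \ref{ss:B}. In general $p$ is unique modulo $K=\{u\in L_0:(u,L_0)=0\}$. Replacing $p$ by $p+u$ changes the exponent in $\varepsilon(f)$ by $-(u,E_{j_0})$. So if $(K,E_{j_0})=0$, the proof applies as it stands.

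Otherwise choose $u\in K$ with $m=(u,E_{j_0})\neq0$, and for $f\in\calW(\Gjp)$ set
$$\eta(f)=(-1)^{\lfloor(f(u)-f(0))/m\rfloor}.$$
The translation $\tau_j$ adds $(u,E_j)$ to $f(u)-f(0)$. Hence $\tau_{j_0}$ reverses $\eta$ and the other $\tau_j$ preserve it. Now redefine
$$\varepsilon=1,\qquad X[f,I]=-[f+z,I],\qquad G_n[f,I]=(-1)^n\eta(f)\,[f+g_n,I].$$
Then $\oB$ and $A=\sum_nG_n$ still commute with $U$ and $\delta$, since the sign from $\tau_{j_0}g_n=g_{n+1}$ cancels the one from $\eta$. The identities $\oB X=-\oB$ and $G_{-1-n}=X^{2n+1}G_n$ still hold. So \ref{ss:X}, with $x^i=(-1)^i[f+iz,I]$, and \ref{ss:fact} apply again.
\end{proof}

\subsection{Negative definite graphs}
If $\Gamma$ is negative definite, each class $[k]\in Char/2L$ and each $r\in w(k)+\Z$ give a 0--cocycle $k'\mapsto U^{w(k')-r}$ supported on $[k]$. These cocycles span the canonical submodule $\mathbb T(\Gamma)\subset\bH^0(\Gamma)$. Clearly $U\,\mathbb T(\Gamma)=\mathbb T(\Gamma)$.

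\begin{corollary}[Theorem B of \cite{N}]
If $\Gjp$ is negative definite, then $\mathbb C^0$ vanishes on $\mathbb T(\Gj)$.
\end{corollary}

\begin{proof}
Since $\mathbb C^0$ is $U$--linear, $\mathbb C^0(\mathbb T(\Gj))\subset U^M\bH^1(\Gjp)$ for every $M\geq0$. So it suffices to see that a power of $U$ kills $\bH^1$ of any negative definite graph.

Fix one of the finitely many classes $[k]$. Let $S_n\subset L\otimes\mathbb R$ be the finite union of those lattice cubes at all of whose vertices $\chi_k\leq n$. By \cite[Theorem 3.1.12]{NLC}, the summand of $\bH^1$ belonging to $[k]$ is $\bigoplus_nH^1(S_n,\Z)$, and $U$ acts by restriction from $S_n$ to $S_{n-1}$. The space $S_n$ is empty for $n\ll0$, so we only need that it is contractible for $n\gg0$.

For connected graphs this is \cite[Corollary 3.2.5]{NLC}. In general it follows from the standard descending link argument, cf.\ \cite{BB}. Order $L$ by increasing $\chi_k$, breaking ties arbitrarily. Build $L\otimes\mathbb R$ by adding each point $v$ together with the cubes whose last vertex is $v$. This attaches a cone over the link of $v$ in the union of these cubes. We have $\chi_k(l+d)-\chi_k(l)=\chi_k(d)-(l,d)$, and the form is non-degenerate. Hence for all but finitely many $v$ there is a direction $d=\pm E_j$ such that $\chi_k(l+d)<\chi_k(l)$ for all $l\in v+\{-1,0,1\}^{\calJ}$. For such $v$ the link is a cone with apex $d$, so adding $v$ is a homotopy equivalence. Thus $S_n\simeq L\otimes\mathbb R$ for $n\gg0$.
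\end{proof}

\end{document}
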